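# Exact tail asymptotics for perpetuities with thin tails

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X=B_1+A_1B_2+A_1A_2B_3+\cdots$, where the discount factors lie in $(0,1)$ and the payments have all positive exponential moments. Outside special solvable families, the tail of $X$ has been known only on the logarithmic scale. We prove that $P(X>x)\sim C\,T(x)$, with $T$ given explicitly by a level-dependent Cramér exponent. Only a growth condition is needed: there is no independence, regular variation, smoothness or non-lattice assumption on $(A,B)$. For payments bounded above, the theorem covers every perpetuity whose tail is at least $\exp(-x^\kappa)$ for some $\kappa<3/2$, and $3/2$ cannot be increased. We also obtain exact asymptotics of infinite-horizon ruin probabilities.

## 1. Introduction and results

Let $(A_k,B_k)$ be independent copies of $(A,B)$, with $0<A<1$, and put $\Pi_k=A_1\cdots A_k$. Hashorva, Pakes and Tang [10] found the exact tail of one payment contracted by finitely many independent factors, when $P(A>1-y)$ is regularly varying at $0$. They deduced finite-horizon ruin asymptotics for subexponential losses. We study the whole payment stream,
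$$X=\sum_{k\ge1}\Pi_{k-1}B_k,\qquad \overline X=\sup_{n\ge0}\sum_{k=1}^n\Pi_{k-1}B_k .$$
The variable $X$ is called a perpetuity, and the tail of $\overline X$ is an infinite-horizon ruin probability.

### Previous results

When $A$ may exceed $1$, the theorem of Kesten [13] and Goldie [7] gives exact power tails under general conditions. For contractions and payments with all positive exponential moments, much less is known.

* **Logarithmic asymptotics.** Goldie and Grübel [8] proved $-\log P(X>x)\sim b^{-1}x\log x$ when $A,B$ are independent, $P(A>1-y)\asymp y$ and $b=\operatorname{ess\,sup}B\in(0,\infty)$. This was extended by Hitczenko and Wesołowski [11], by Kołodziejek [14, 15], and to dependent pairs by Le Bihan and Kołodziejek [16].
* **Exact asymptotics.** These are known when $A$ has the Beta$(\alpha,1)$ law, for which the moment generating function of $X$ is explicit. De Bruijn [3] and Vervaat [18] treated $B=1$. Iksanov and Iksanov [12] recently treated independent $B$ bounded above. Even for constant $B$, Kołodziejek [14] calls the general problem "a very hard task", solved only for this family.
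* **Neighbouring classes.** Exact results also exist for exponential functionals of subordinators [9, 17] and for certain payments with gamma-like tails [4].

### The main theorem

Put $Y=-\log A$ and $m(t)=Ee^{tB}$. Throughout we assume
$$0<A<1,\quad E\log^+|B|<\infty,\quad m(t)<\infty\ \ (t>0),\quad \operatorname{ess\,sup}B/Y=\infty. \tag{1}$$
If $B$ is bounded above, the last condition says exactly that $X$ is unbounded above. If $A,B$ are independent, it says that $\operatorname{ess\,sup}A=1$ and $P(B>0)>0$.

Let $W_x=B-xY$. For large $x$ we have $EW_x<0$ and $P(W_x>0)>0$. By convexity there is a unique $\gamma(x)>0$ with
$$E\big[e^{\gamma(x)B}A^{x\gamma(x)}\big]=1. \tag{2}$$
The function $\gamma$ is smooth, by the implicit function theorem. Let $P_x$ be the probability with density $e^{\gamma(x)W_x}$ with respect to $P$, and let $\mu(x)=E_xW_x>0$. Define
$$a(x)=\frac{E_x\big[\gamma(x)(2BY-xY^2)-\gamma'(x)W_x^2\big]}{2\mu(x)},\qquad 
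T(x)=\exp\Big(-\int_{x_*}^x(\gamma(z)-a(z))\,dz\Big),$$
where $x_*$ is any large constant. Our growth hypothesis is:

**(H)** There are $\rho,\theta>0$ with $2\rho+3\theta<1$ such that
$$\gamma(x)=O(x^\rho),\qquad E\big[e^{(\gamma(x)+1)B};\,B>x^\theta\big]=O(1).$$

**Theorem 1.** Under (H) there are constants $C,\overline C\in(0,\infty)$ such that
$$P(X>x)\sim C\,T(x),\qquad P(\overline X>x)\sim\overline C\,T(x)\qquad(x\to\infty).$$
Both laws are in the Gumbel max-domain of attraction, with scaling function $\gamma$.

The hypothesis is easy to check. For some fixed $b>0$, put $\pi(y)=P(B\ge b,\,Y\le y)$. In the next statement, inequalities are required only for large $x$ or small $y$.

**Proposition 2.** Each of the following implies (H).

* (a) $B$ is bounded above and $P(X>x)\ge\exp(-x^\kappa)$ for some $\kappa<3/2$.
* (b) $B$ is bounded above and $\pi(y)\ge\exp(-y^{-\rho})$ for some $\rho<1/2$.
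* (c) $\pi(y)\ge y^c$ for some $c>0$, and $-\log P(B>x)/(x\log x)\to\infty$.
* (d) $A,B$ are independent, $P(Y\le y)\ge y^c$ for some $c>0$, and $\log\log m(t+2)=o(\log m(t))$.

Case (d) covers every contraction satisfying the regular variation condition of [10]. The payments may be bounded, Gaussian, Poisson, or of Weibull type with exponent greater than $1$.

For independent pairs the correction $a$ integrates in closed form.

**Theorem 3.** Let $A,B$ be independent and assume (H). Write $\gamma=\gamma(x)$ and $I(x)=\int_{x_*}^x\gamma(z)\,dz$. Let $\psi(x)$ be the probability that the wealth process $U_0=x$, $U_n=U_{n-1}/A_n-B_n$ ever becomes negative. Then, for some $C_1,C_2\in(0,\infty)$,
$$P(X>x)\sim C_1\sqrt{\frac{m(\gamma)}{\gamma\mu(x)}}\;e^{-I(x)},\qquad 
\psi(x)\sim\frac{C_2\,e^{-I(x)}}{\sqrt{\gamma\mu(x)m(\gamma)}}.$$
If $P(A>1-y)$ is regularly varying at $0$, then $\mu(x)\sim m'(\gamma)/m(\gamma)$, and so
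$$\psi(x)\sim \frac{C_2}{\sqrt{\gamma\, m'(\gamma)}}\exp\Big(-\int_{x_*}^x\gamma(z)\,dz\Big).$$

This is a Cramér–Lundberg formula for the risk model of [10, §4.1], with i.i.d. discount factors of upper endpoint $1$.

*Example.* Let $B=1$ and let $A$ be a product of $k$ independent uniform variables. Then $\gamma(x)=k\zeta(kx)$, where $\zeta(u)>0$ solves $e^\zeta=1+u\zeta$. De Bruijn's formula [3] for the Dickman function is $\rho_{\rm D}(u)\sim cu^{-1/2}\exp(-\int_1^u\zeta)$. Theorem 3 therefore gives
$$P(X>x)\sim C_k\,x^{(k+1)/2}(\log x)^{(k-1)/2}\rho_{\rm D}(kx).$$

The exponents $3/2$ and $1/2$ in Proposition 2 are optimal for Theorem 1.

**Theorem 4.** Let $B=1$ and $1/2<\rho<1$. There is a law of $A$ with $P(Y\le y)\ge\exp(-y^{-\rho})$ for small $y$ and $-\log P(X>x)=O(x^{1+\rho})$, such that $\log(P(X>x)/T(x))$ is unbounded.

We do not evaluate the constants $C$ and $\overline C$. We also do not treat discount factors bounded away from $1$, or payments with only some exponential moments.

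### Method

The exponent $\gamma$ is a local adjustment coefficient in the sense of Asmussen and Nielsen [1]. A related equation appears heuristically in [15]. Changes of measure with level-dependent exponents were used in [5] for chains whose jumps converge in law, whereas our tilted jumps have no limit.

Sections 2 and 3 show that $T$ solves the tail equation up to a summable error. This gives $P(X>x)\asymp T(x)$. The main difficulty is to exclude oscillation without any regularity assumption. Section 4 uses the affine structure to obtain an approximate translation symmetry. Section 5 shows that persistent oscillation would prevent the laws $P_x$ from becoming singular to $P$. Its first step, taking limits of translates near a supremum, comes from the classical proof of the Choquet–Deny lemma [6, Ch. XI].

## 2. Estimates under the tilted law

All estimates are for large $x$, and we often omit the argument $x$. We write $f\lesssim g$ for $f=O(g)$, and $x^{-\infty}$ for a quantity that is $O(x^{-n})$ for every $n$. Put
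$$\xi_x=\gamma W_x,\qquad \Sigma_x=\partial_x\xi_x=\gamma'W_x-\gamma Y,\qquad D_x=|B|+xY=2B^+-W_x.$$

We begin with facts that do not use (H). For fixed $t>0$ we have $Ee^{tW_x}\to0$, so $\gamma\to\infty$. Since $Y>0$, we have $e^{\xi_x}\to0$ a.s. The variables $e^{\xi_x/2}$ are bounded in $L^2$, so $Ee^{\xi_x/2}\to0$. Jensen's inequality gives $E_x\xi\ge-2\log Ee^{\xi/2}$, and clearly $E_x\xi^-\le1$. Hence
$$\gamma\mu\to\infty,\qquad E_x|W|\sim\mu. \tag{3}$$

If $f_x$ is a polynomial in $(B,Y)$ with coefficients smooth in $x$, then
$$\frac d{dx}E_xf_x=E_x[\partial_xf_x+f_x\Sigma_x]. \tag{4}$$
Differentiation is justified because $Ee^{tB-pY}<\infty$ for all $t,p>0$. Taking $f=1$ and then $f=\Sigma$ gives
$$\gamma'\mu=\gamma E_xY>0,\qquad \gamma''=\frac{2\gamma'^2}{\gamma}-\frac{E_x\Sigma^2}{\mu}. \tag{5}$$

From now until the end of Section 5, assume (H). Set
$$\ell=x^\theta,\qquad\delta=x^{2\rho+3\theta-1}\to0,\qquad v=E_xW^2,$$
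$$V=BY-\tfrac12xY^2,\qquad Q=\gamma V-\tfrac12\gamma'W^2-aW .$$
The definition of $a$ says that $E_xQ=0$.

For every $k\ge0$,
$$E_x[D^k;\,D>3\ell]=x^{-\infty}. \tag{6}$$
Indeed, on $\{B>\ell\}$ we have $D^ke^\xi\lesssim e^{(\gamma+1/2)B}$, and (H) gives
$$E[e^{(\gamma+1/2)B};\,B>\ell]\lesssim e^{-\ell/2}. \tag{7}$$
On $\{B\le\ell,\ D>3\ell\}$ we have $W\le-D/3$, so $D^ke^\xi\lesssim e^{-\ell}$.

Thus, inside $P_x$-expectations, we may use $|W|\le D\le3\ell$ and $Y\le3\ell/x$ at the cost of an error $x^{-\infty}$. Using also (3), (5) and $|V|\le DY$, we get
$$\mu^2\le v\lesssim\ell\mu,\qquad \gamma'\lesssim\frac{\gamma^2\ell}{x}\lesssim\frac{\delta}{\ell^2},\qquad |a|\lesssim\ell\gamma'+x^{-\infty}\lesssim\frac\delta\ell,\qquad|\Sigma|\lesssim\frac{\delta D}{\ell^2}. \tag{8}$$

Errors will be measured by
$$g=\frac{\gamma'^2v}{\mu}+\frac{\gamma\gamma'\ell}{x}+x^{-3},\qquad \varepsilon=\ell^2\mu g,\qquad\Phi(x)=\int_x^\infty\ell(z)^2g(z)\,dz .$$
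Since $\varepsilon\ge x^{-4}$, terms $x^{-\infty}$ are $o(\varepsilon)$.

**Lemma 5.**

* (a) We have $\gamma^2E_xY^2+\gamma'E_xY+E_x\Sigma^2\lesssim\mu g$ and $E_xQ^2\lesssim\varepsilon$. Also $|\gamma''|\lesssim g$, $|a'|\lesssim\ell g$ and $\ell^3g\to0$.
* (b) For fixed $K$, each of $\gamma,\ell,\mu,g,\varepsilon$ changes by a factor $1+o(1)$ on $[x-K\ell,\,x+K\ell]$.
* (c) $\Phi(x)\lesssim\delta(x)$.

*Proof.* (a) By (5), (6) and (8),
$$\frac{\gamma^2E_xY^2}{\mu}\lesssim\frac{\gamma\gamma'\ell}{x}+x^{-\infty},\qquad \frac{\gamma'E_xY}{\mu}=\frac{\gamma'^2}{\gamma}\lesssim\frac{\gamma\gamma'\ell}{x}. \tag{9}$$
Moreover,
$$E_x\Sigma^2\le2\gamma'^2v+2\gamma^2E_xY^2,\qquad E_xQ^2\lesssim\ell^2(\gamma^2E_xY^2+\gamma'^2v)+x^{-\infty}.$$
This proves the moment bounds. With $g_0=g-x^{-3}$, equations (5) and (8) now give
$$|\gamma''|\lesssim g_0+x^{-\infty},\qquad g_0\lesssim\gamma'\delta/\ell . \tag{10}$$
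Hence $|\gamma''|\lesssim g$ and $\ell^3g\to0$. Differentiating $E_xQ=0$ yields
$$a'\mu=E_x\big[Q\Sigma+\gamma'V-\tfrac12\gamma Y^2-\tfrac12\gamma''W^2+\gamma'WY+aY\big].$$
Each term is $O(\ell\mu g)$, the first by Cauchy–Schwarz.

(b) By (4), $\mu'=E_x[W\Sigma-Y]$ and $v'=E_x[W^2\Sigma-2WY]$. Therefore
$$|\mu'|\lesssim\mu\delta/\ell+\ell/x\lesssim\mu\delta/\ell,\qquad |v'|\lesssim v\delta/\ell+\mu\ell/x\lesssim v\delta/\ell,$$
where we used $1\le\gamma\mu$ and $\mu\le\gamma v$. The logarithmic derivatives of $\gamma$, $\ell$ and $x$ are also $O(\delta/\ell)$. With (10), this gives $|g'|\lesssim g\delta/\ell$. Integrating proves (b).

(c) From $\gamma'W=\Sigma+\gamma Y$ we get $\gamma'^2v\le2E_x\Sigma^2+2\gamma^2E_xY^2$. So (5) and (9) give
$$g\le-2\gamma''+O(\gamma\gamma'\ell/x+x^{-3}).$$
Since $\gamma'>0$,
$$\int_x^{2x}g\le2\gamma'(x)+O\big(\gamma(2x)^2\ell/x+x^{-2}\big)\lesssim\delta/\ell^2 .$$
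Multiply by $\ell^2$ and sum over dyadic intervals. ∎

## 3. The tail equation and two-sided bounds

Define the random map $\Psi x=(x-B)/A$ and the operator $\mathcal Kf(x)=Ef(\Psi x)$. We prove the following more general result.

**Theorem 6.** Assume (H). Let $u:\mathbb R\to(0,1]$ be nonincreasing, with $u(\infty)=0$, and suppose that
$$0\le u(x)-\mathcal Ku(x)\le P(B>x)\quad\text{for all large }x. \tag{11}$$
Then $u(x)/T(x)$ converges to a limit in $(0,\infty)$.

Fix such a $u$. Changing $x_*$ multiplies $T$ by a constant, so we may assume $x_*>0$, and $\gamma\ge2$, $|a|\le1/2$ on $[x_*,\infty)$. Extend $T$ and $\Phi$ as constants to the left of $x_*$. Put
$$S=-\log T,\qquad Z=x-\Psi x,\qquad L_x=S(x)-S(\Psi x)-\xi_x .$$
Call an event $G$ *admissible at $x$* if $\{D_x\le3\ell\}\subset G\subset\{D_x\le6\ell\}$.

**Lemma 7.** Uniformly over admissible $G$, we have $\sup_G|L_x|\to0$ and
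$$E_x[L_x^2;G]\lesssim\varepsilon,\qquad E_x[e^{L_x};G]=1+O(\varepsilon), \tag{12}$$
$$E[T(\Psi x);G^c]+P(B>x)=x^{-\infty}\,T(x). \tag{13}$$
Moreover, $\Delta=\Phi(\Psi x)-\Phi(x)$ satisfies $\sup_G|\Delta|\to0$, and
$$E_x[Z;G]\sim E_x[|Z|;G]\sim\mu,\qquad E_x[\Delta;G]\sim E_x[|\Delta|;G]\sim\varepsilon. \tag{14}$$

*Proof.* On $G$, expanding $e^Y$ gives
$$Z=W+V+O(\ell Y^2),\qquad |Z-W|\lesssim\ell Y\lesssim\ell^2/x=o(1/\gamma).$$
By Lemma 5(b), $\Delta=(1+o(1))\ell^2gZ$ uniformly on $G$. With (3) and (6), this proves the assertions about $Z$ and $\Delta$.

Taylor's formula and Lemma 5 give, on $G$,
$$S(x)-S(x-Z)=\gamma Z-\tfrac12\gamma'Z^2-aZ+O(\ell^2g|Z|).$$
Consequently
$$L_x=Q+O\big(\gamma\ell Y^2+\ell^2\gamma'Y+\ell^2g|Z|+x^{-\infty}\big).$$
Both $Q$ and the remainder tend to $0$ uniformly on $G$. By Lemma 5(a), the remainder has $P_x$-mean absolute value $O(\varepsilon)$ on $G$. Since $E_x[Q;G]=x^{-\infty}$ and $E_xQ^2\lesssim\varepsilon$, we obtain (12).

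On $\{B>\ell\}$ we have
$$T(\Psi x)\le T(x-B)\le T(x)e^{(\gamma+1/2)B},$$
and the first two quantities equal $1$ when $B>x$. So (7) bounds both the contribution of this event and $P(B>x)$. On $\{B\le\ell,\ D>3\ell\}$,
$$\Psi x\ge(x-B)(1+Y)=x-W-BY\ge x+D/3-\ell D/x\ge x+\ell/2,$$
so $T(\Psi x)\le e^{-\ell/2}T(x)$. This proves (13). ∎

**Lemma 8.** The ratio $u/T$ is bounded between two positive constants.

*Proof.* For fixed real $\lambda$, Lemma 7 gives
$$\mathcal K(Te^{\lambda\Phi})=Te^{\lambda\Phi}\big(1+O(\varepsilon)+(\lambda+o(1))\varepsilon\big),$$
where the term $O(\varepsilon)$ does not depend on $\lambda$. Choose $\lambda$ large and put $T_\pm=Te^{\pm\lambda\Phi}$. Then, on some half-line $[x_1,\infty)$,
$$\mathcal KT_+\ge(1+\varepsilon)T_+,\qquad\mathcal KT_-\le(1-\varepsilon)T_-,\qquad0\le u-\mathcal Ku\le\tfrac12\varepsilon T_- .$$

Let $f$ be either $u-MT_-$ or $M^{-1}T_+-u$, with $M\ge1$ so large that $f\le0$ on $(-\infty,x_1]$. Then $f$ is bounded and tends to $0$ at $+\infty$. On $[x_1,\infty)$ it satisfies $f\le\mathcal Kf-c$, for a positive continuous function $c$.

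If $\sup f>0$, a maximizing sequence stays in a compact subset of $[x_1,\infty)$. This contradicts $f\le\sup f-c$. Hence $f\le0$, and the lemma follows because $\Phi$ is bounded. ∎

Define $h$ on $(0,\infty)$ by $h(S(x))=u(x)/T(x)$. It remains to show that $h$ converges. Since $u$ is nonincreasing,
$$h(s+r)\le e^rh(s)\qquad(r\ge0). \tag{15}$$
Fix $\beta\in(0,1)$ and let $\bar h(s)=\beta^{-1}\int_0^\beta h(s+r)\,dr$. This function is bounded and Lipschitz, and
$$e^{-\beta}\bar h(s)\le h(s)\le e^\beta\bar h(s-\beta).$$
It therefore suffices to prove that $\bar h$ converges for each $\beta$.

## 4. An approximate translation symmetry

Let $G_z=\{D_z\le5\ell(z)\}$ and $\widehat P_z=P_z(\,\cdot\mid G_z)$. Define a Markov chain $(z_k)$ as follows: at state $z$, draw $(A,B)$ from $\widehat P_z$ and move to $\Psi z$. Write $\mathbf P^x,\mathbf E^x$ for the chain started at $x$. We run it only until
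$$\tau_y=\min\{k\ge0:z_k\le y\},$$
where $y$ is large and $x\ge y$. A jump from $z$ has size at most $6\ell(z)$.

By (14), $\Phi(z_k)$ has drift at least $\varepsilon(z_k)/2$ before $\tau_y$. Hence
$$\mathbf E^x\sum_{k<\tau_y}\varepsilon(z_k)\le2\Phi(y/2), \tag{16}$$
and the right side tends to $0$ as $y\to\infty$.

Also by (14), $z_{k\wedge\tau_y}$ is a positive supermartingale, so its paths are a.s. bounded. Since $\varepsilon$ is positive and continuous, (16) forces $\tau_y<\infty$ a.s. Finally,
$$y-6\ell(y)\le z_{\tau_y}\le y. \tag{17}$$

Put $N(y)=\gamma(y)\ell(y)$. In the coordinate $S$, jumps near $y$ are $O(N(y))$. The next lemma allows translations by any fixed multiple of this length.

**Lemma 9.** Fix $K\ge1$. As $y\to\infty$,
$$\bar h(S(x)+d)=\mathbf E^x\,\bar h(S(z_\sigma)+d)+o(1),$$
uniformly over $x\ge y$, $|d|\le KN(y)$ and stopping times $\sigma\le\tau_y$.

*Proof.* **One step.** Call a pair $(z,z')$ *close* if $z\ge y$ and $|S(z')-S(z)|\le2KN(y)$. By Lemma 5(b) and the monotonicity of $\gamma$, we have $S'\ge\gamma(y)/2$ on $[y-5K\ell(y),\infty)$. So a close pair has $|z'-z|\le4K\ell(z)$, and $G_z$ is admissible at $z'$. On $G_z$ put
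$$\Lambda(z,z')=S(z')-S(\Psi z')-\xi_z=L_{z'}+\int_z^{z'}\Sigma_w\,dw .$$

By (8), $\xi_w-\xi_z=o(1)$ uniformly on $G_z$, for $w$ between $z$ and $z'$. Thus $\Lambda=o(1)$ uniformly, and the laws $P_w$ have comparable densities on $G_z$. Cauchy–Schwarz and Lemmas 5 and 7 give
$$\widehat E_z\Lambda^2\lesssim E_{z'}[L_{z'}^2;G_z]+\ell(z)\Big|\int_z^{z'}E_w\Sigma_w^2\,dw\Big|\lesssim\varepsilon(z).$$
Also $\widehat E_ze^\Lambda=E_{z'}[e^{L_{z'}};G_z]/P_z(G_z)=1+O(\varepsilon(z))$. Hence
$$|\widehat E_z\Lambda|+\widehat E_z\Lambda^2\lesssim\varepsilon(z). \tag{18}$$
By (11), (13) and Lemma 8,
$$\widehat E_z\big[e^\Lambda h(S(\Psi z'))\big]=\frac{E[u(\Psi z');G_z]}{T(z')P_z(G_z)}=h(S(z'))+O(\varepsilon(z)). \tag{19}$$

**Iteration.** Let $|d|\le KN(y)+1$. Start a second sequence at the point $z_0'$ with $S(z_0')=S(x)+d$. Drive it by the same pairs $(A,B)$ that drive $(z_k)$. Put
$$M_k=\sum_{i<k}\Lambda(z_i,z_i),\qquad M_k'=\sum_{i<k}\Lambda(z_i,z_i').$$
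By the definition of $\Lambda$,
$$S(z_k')-S(z_k)=d+M_k-M_k'. \tag{20}$$

Fix $\eta\in(0,1)$. Let $\sigma'$ be the minimum of $\sigma$ and the first $k$ with $\max(|M_k|,|M_k'|)>\eta$. For $k<\sigma'$ the pair $(z_k,z'_k)$ is close.

Decompose $M$ and $M'$, stopped at $\sigma'$, into drift and martingale parts. By (16) and (18), the drifts have expected total variation $o(1)$, and the martingales have variance $o(1)$. So with probability $1-o(1)$ we have $\sigma'=\sigma$ and $|M_\sigma|,|M'_\sigma|\le\eta$.

The process $e^{M_k'}h(S(z_k'))$ is bounded up to time $\sigma'$. By (19), (16) and optional stopping,
$$h(S(x)+d)=\mathbf E^x\big[e^{M'_{\sigma'}}h(S(z'_{\sigma'}))\big]+o(1).$$
Using (20) and (15), we conclude that
$$e^{-5\eta}\mathbf E^xh(S(z_\sigma)+d+2\eta)-o(1)\le h(S(x)+d)\le e^{5\eta}\mathbf E^xh(S(z_\sigma)+d-2\eta)+o(1).$$
Replace $d$ by $d+r$ and average over $r\in[0,\beta]$. Since $\bar h$ is bounded and Lipschitz, the identity of the lemma holds with error $O(\eta)+o(1)$. Let $\eta\downarrow0$. ∎

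## 5. Excluding oscillation

Let $f$ be either $c\bar h$ or $-c\bar h$, with $c>0$ chosen so that $|f|\le1/2$. Put $f^*=\limsup_{s\to\infty}f(s)$.

**Lemma 10.** There is a sequence $s_n\to\infty$ such that $f(s_n+\cdot)\to f^*$ locally uniformly.

*Proof.* Put $q=f^*-f$. Then $q$ is Lipschitz, $q\le1$ and $\liminf q=0$. Lemma 9 applies to $q$. By the Arzelà–Ascoli theorem, choose $s_n\to\infty$ with $q(s_n+\cdot)\to F$ locally uniformly and $F(0)=0$. The function $F$ is nonnegative and Lipschitz.

If, for every $\eta>0$, there are arbitrarily long intervals on which $F<5\eta$, a diagonal argument proves the lemma. Suppose instead that there are $\eta,R>0$ such that
$$\text{every closed interval of length $R$ contains a point where }F\ge5\eta. \tag{21}$$
We derive a contradiction. Take $y_0$ large and define
$$y_{j+1}=y_j+7\ell(y_j),\qquad \Omega_j=\{D_{y_j}\le4\ell(y_j),\ F(-\xi_{y_j})\ge4\eta\},\qquad p_j=P_{y_j}(\Omega_j).$$

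**Step 1: $\sum_jp_j<\infty$.** Start the chain at $S^{-1}(s_n)$, and write $\mathbf P,\mathbf E$ for its law and expectation. Put $\tau_j=\tau_{y_j}$. Let $\sigma$ be the first $k\le\tau_0$ with $q(S(z_k))\ge\eta$, and $\sigma=\infty$ if there is none.

Apply Lemma 9 with $d=0$ at time $\sigma\wedge\tau_0$. Since $\liminf q=0$, we get
$$\eta\,\mathbf P(\sigma<\infty)\le q(s_n)+o(1),$$
where $o(1)$ refers to $y_0\to\infty$. So for large fixed $y_0$ and all large $n$,
$$\mathbf P(\sigma<\infty)\le\eta/2. \tag{22}$$

Fix $J$, and take $n$ large depending on $J$. Let $1\le j\le J$ and $\omega\in\Omega_j$, and put $d=-\xi_{y_j}(\omega)$. Then $|d|\le4N(y_j)$ and $F(d)\ge4\eta$. Lemma 9 gives $\mathbf Eq(S(z_{\tau_j})+d)\ge3\eta$. Since $q\le1$, this and (22) imply
$$\mathbf P\big(q(S(z_{\tau_j})-\xi_{y_j}(\omega))\ge2\eta,\ \sigma>\tau_j\big)\ge\eta/2. \tag{23}$$

Consider any possible value $z$ of $z_{\tau_j}$. By (17), (8) and Lemma 7, we have $\Omega_j\subset G_z$, and on $\Omega_j$
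$$\frac{d\widehat P_z}{dP_{y_j}}\ge\frac12,\qquad S(\Psi z)=S(z)-\xi_{y_j}+o(1).$$
So if the event in (23) occurs and the next pair drawn is $\omega$, then $\sigma=\tau_j+1$. Integrating over $\omega\in\Omega_j$, Fubini's theorem gives
$$\mathbf P(\sigma=\tau_j+1)\ge\eta p_j/4 .$$
By (17), $\tau_J<\dots<\tau_1<\tau_0$, so these events are disjoint. Hence $\sum_{j=1}^Jp_j\le4/\eta$. The choice of $y_0$ did not depend on $J$, so Step 1 follows.

**Step 2: the contradiction.** By (21), choose $t_i\in[2iR,(2i+1)R]$ with $F(-t_i)\ge5\eta$, for each $i\in\mathbb Z$. Let $\chi(t)=\max\{t_i:t_i\le t\}$ and $\varphi_j=\exp\chi(\xi_{y_j})$. Then
$$e^{-3R}e^{\xi_{y_j}}\le\varphi_j\le e^{\xi_{y_j}}. \tag{24}$$

On $\{D_{y_j}\le4\ell(y_j)\}$, (8) gives $\xi_{y_{j+1}}-\xi_{y_j}=o(1)$ uniformly. On this event, $\varphi_{j+1}\ne\varphi_j$ forces $\xi_{y_j}$ to be within $o(1)$ of some $t_i$. Since $F$ is Lipschitz, $\Omega_j$ then occurs.

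By (6), the event $\{D_{y_j}>4\ell(y_j)\}$ has probability $y_j^{-\infty}$ under both $P_{y_j}$ and $P_{y_{j+1}}$. Therefore
$$E|\varphi_{j+1}-\varphi_j|\le3p_j+y_j^{-\infty}.$$
By Step 1, $\varphi_j$ converges in $L^1(P)$. But (24) shows that $\varphi_j\to0$ a.s., while $E\varphi_j\ge e^{-3R}$. This is impossible. ∎

**Proof of Theorem 6.** Fix $K\ge1$, and for large $y$ write $N=N(y)$. Take $s_n$ from Lemma 10. Apply Lemma 9 with $S(x)=s_n$ and $\sigma=\tau_y$, and average over $d\in[0,KN]$.

By (17), $|S(z_{\tau_y})-S(y)|\le7N$. So replacing $S(z_{\tau_y})$ by $S(y)$ changes the average of $f$ by at most $7/K$. Letting $n\to\infty$ gives
$$\Big|f^*-\frac1{KN}\int_0^{KN}f(S(y)+r)\,dr\Big|\le\frac7K+o(1)\qquad(y\to\infty).$$
This holds for both $f=c\bar h$ and $f=-c\bar h$. Hence
$$c\,(\limsup\bar h-\liminf\bar h)\le14/K .$$
Since $K$ is arbitrary, $\bar h$ converges. As this holds for every $\beta$, so does $h$. The limit is positive and finite by Lemma 8. ∎

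**Proof of Theorem 1.** We have $X\overset d=B+AX$ and $\overline X\overset d=\max(0,B+A\overline X)$, with $(A,B)$ independent of the other variable on the right. So both tails satisfy $u=\mathcal Ku$ on $[0,\infty)$. Both variables are finite a.s., by (1).

If either variable had a finite essential supremum $r$, then $B\le r(1-A)\le r^+Y$ a.s., contrary to (1). So both tails are strictly positive, and Theorem 6 applies.

Finally, (8) and Lemma 5(b) give $T(x+t/\gamma(x))/T(x)\to e^{-t}$ for each real $t$. This is the Gumbel condition. ∎

## 6. Proofs of Proposition 2 and Theorem 3

**Proof of Proposition 2.** When $B$ is bounded above, the second condition in (H) holds for every $\theta>0$. In (a) and (b) it therefore suffices to show $\gamma=O(x^\rho)$ for some $\rho<1/2$.

(a) Let $B\le b_0$ and put $W'=B-2x(1-A)$. On $\{Y\le1\}$ we have $W'\le W_x$, and on $\{Y>1\}$ we have $W'\le b_0-x$. Since $Ee^{\xi_x/2}\to0$, it follows that $Ee^{\gamma W'/2}\le1$ for large $x$. By convexity, $Ee^{tW'}\le1$ for $0\le t\le\gamma/2$.

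Now $X-2x=\sum_k\Pi_{k-1}W_k'$. Successive conditioning and Fatou's lemma give $Ee^{\gamma(X-2x)/2}\le1$. Thus $P(X>4x)\le e^{-x\gamma(x)}$, and $\gamma=O(x^{\kappa-1})$.

(b) Equation (2) gives $1\ge e^{\gamma b/2}\pi(b/(2x))$. Hence $\gamma=O(x^\rho)$.

(c) The same inequality gives $\gamma=O(\log x)$. For each $\theta>0$, the expectation in (H) is then at most $E[e^{c_\theta B\log B};B>1]$ for some constant $c_\theta$. This is finite.

(d) Here $1/m(\gamma)=Ee^{-\gamma xY}\ge e^{-1}(\gamma x)^{-c}$. Since $m$ grows at least exponentially, both $\gamma$ and $\log m(\gamma)$ are $O(\log x)$. So $\log m(\gamma+2)\le x^{o(1)}$. The expectation in (H) is at most $e^{-x^\theta}m(\gamma+2)$, which tends to $0$ for every $\theta>0$. ∎

**Proof of Theorem 3.** The variables $B$ and $Y$ remain independent under $P_x$. Put $\bar b=E_xB=m'(\gamma)/m(\gamma)$ and $\bar y=E_xY$. Then $\mu=\bar b-x\bar y$ and $\gamma\bar y=\gamma'\mu$. By (4),
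$$(\gamma\mu)'=\operatorname{Cov}_x(\xi,\Sigma)=\gamma\,(\gamma'\operatorname{Var}_xW+\gamma x\operatorname{Var}_xY).$$
Consequently
$$2\mu a=\gamma\bar y(2\bar b-x\bar y)-\gamma'\mu^2-\frac{(\gamma\mu)'}\gamma=\gamma'\mu\bar b-\frac{(\gamma\mu)'}\gamma .$$
Dividing by $2\mu$ and integrating gives, for a constant $c>0$,
$$T(x)=c\,\sqrt{\frac{m(\gamma)}{\gamma\mu}}\;e^{-I(x)}. \tag{25}$$
This identity does not use (H). With Theorem 1 it proves the formula for $X$.

For ruin, $\psi$ is the tail of $X^*=\sup_{n\ge0}\sum_{k=1}^n\Pi_kB_k$. This variable is finite and satisfies $X^*\overset d=\max(0,A(B+X^*))$. It is unbounded above, because $\operatorname{ess\,sup}A=1$ and $P(B>0)>0$.

Put $u(x)=E\psi(x-B)$. Then $\psi(x)=Eu(x/A)$ for $x\ge0$, and $\psi(x)=1$ for $x<0$. Conditioning on $B$ gives
$$u(x)-\mathcal Ku(x)=E[1-u(\Psi x);B>x],$$
so (11) holds. By Theorem 6, $u\sim C'T$ for some $C'>0$. Hence $\psi(x)\sim C'\,ET(xe^Y)$.

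On $\{xY\le3\ell\}$, (8) gives $T(xe^Y)/T(x)=(1+o(1))e^{-\gamma xY}$ uniformly. On the complement, both $T(xe^Y)/T(x)$ and $e^{-\gamma xY}$ are at most $e^{-2\gamma\ell}$. This is $o(1/m(\gamma))$, because (H) gives $m(\gamma)\le e^{\gamma\ell}+O(1)$. Since $Ee^{-\gamma xY}=1/m(\gamma)$, we get
$$\psi(x)\sim C'\,T(x)/m(\gamma),$$
which is the stated formula.

Suppose finally that $P(A>1-y)$ is regularly varying at $0$, with index $\alpha$. Karamata's theorem [2, Thm 1.7.1′] shows that $Ee^{-pY}$ is regularly varying at infinity with index $-\alpha$. Taking $p=\gamma x$ and using $te^{-t}\le e^{-t/2}$,
$$\gamma x\bar y=\frac{E[pYe^{-pY}]}{Ee^{-pY}}\le\frac{Ee^{-pY/2}}{Ee^{-pY}}=O(1).$$
Since $\gamma\mu=\gamma\bar b-\gamma x\bar y\to\infty$, it follows that $\mu\sim\bar b$. ∎

## 7. Proof of Theorem 4

Take $n_1$ large and $n_{j+1}=e^{n_j}$. Let $P(Y=1/n_{j+1})=\exp(-n_j^\rho)$ for $j\ge1$, and put the remaining mass at $1/n_1$. Then $P(Y\le y)\ge\exp(-y^{-\rho})$ for small $y$.

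If $k=\lceil3x\rceil$ and $Y_1,\dots,Y_k\le1/k$, then $X\ge k/e>x$. So $u(x)=P(X>x)\ge\exp(-k^{1+\rho})$, which is the stated tail bound.

Let $n=n_j$ be large, and put
$$N=n^\rho,\qquad t=(\log n)^\rho,\qquad x^\circ=n-tn/N .$$
The atom $1/n$ has mass $e^{-t}$, and the atom $e^{-n}$ has mass $e^{-N}$. The atoms below $1/n$ have total mass at most $2e^{-N}$. The atoms above $1/n$ are at least $1/\log n$.

**The decay of $T$.** Let $x\in[x^\circ+0.1,\,x^\circ+0.3]$. Then
$$Ee^{(N-2\log n)W_x}\le e^{-0.1N/n}+2n^{-2}+e^{-N}<1,$$
$$Ee^{(N+1)W_x}\ge\exp\big(1-(N+1)xe^{-n}\big)>1 .$$
Hence $\gamma(x)=N+O(\log n)$ on this interval. Also $1\le\gamma\mu\le\gamma$, by (3) and $W\le1$. So (25) gives, for $x_1<x_2$ in the interval,
$$\log\frac{T(x_2)}{T(x_1)}=-N(x_2-x_1)+O(\log n). \tag{26}$$

**The decay of $u$.** The equation $u=\mathcal Ku$ gives $u(x)\ge e^{-t}u((x-1)e^{1/n})$. The map $x\mapsto(x-1)e^{1/n}$ has the fixed point
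$$r=(1-e^{-1/n})^{-1}\in[n+\tfrac12,\,n+1],$$
and it multiplies the distance to $r$ by $e^{1/n}$. On our interval it moves points down by $O(t/N)=o(1)$.

Starting from $x_2=x^\circ+0.3$, some number $k$ of iterations therefore reaches a point $x_1\in[x^\circ+0.1,\,x^\circ+0.2]$. Then
$$-\log\frac{u(x_2)}{u(x_1)}\le kt=tn\log\frac{r-x_1}{r-x_2}\le\frac{tn\,(x_2-x_1)}{tn/N+0.2}\le\Big(N-\frac{0.1N^2}{tn}\Big)(x_2-x_1).$$
Combining this with (26) gives
$$\log\frac{u(x_2)}{T(x_2)}-\log\frac{u(x_1)}{T(x_1)}\ge\frac{0.01\,n^{2\rho-1}}{(\log n)^\rho}-O(\log n).$$
The right side tends to infinity because $\rho>1/2$. ∎
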